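# Hysteresis and Avalanches beyond Mean Field: The Size Distribution to Two Loops in 6−ε Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The driven zero-temperature random-field Ising model has a disorder-induced critical point, near which avalanches occur on all scales. The exponents of their size distribution have been expanded about six dimensions, but its shape has been known only in mean-field theory. We calculate the entire distribution to $O(\epsilon^2)$ in $6-\epsilon$ dimensions, as a function of both disorder and field. A change of variables turns the generating function of all moments into the average of a cubic stochastic field equation, which we evaluate to two loops in closed form. At fixed field the distribution develops a dip, opposite in sign to the shoulder found for elastic interfaces. We also obtain universal moment ratios, the scaling function of the cutoff, and the first correction to the bump in the field-integrated distribution.

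## I. INTRODUCTION

A crackling magnet has more to tell us than a power law. Real samples are never exactly critical, and most of their magnetization is carried by avalanches near the cutoff, where the power law has already failed. The shape of this cutoff is as universal as any exponent.

**(a) Exponents:** Dahmen and Sethna [1] expanded the hysteresis critical point of the random-field Ising model (RFIM) [2] in $\epsilon=6-d$. From the scaling of moments of the avalanche size they found $1/\sigma=2+\epsilon/3+O(\epsilon^2)$ and $\tau=3/2+O(\epsilon^2)$. Tarjus, Baczyk and Tissier [3] tied these exponents to a cusp in the renormalized disorder. Tarjus and Tissier [4] computed the cusp eigenvalue to two loops (see also Feldman [5]), which fixes the exponents to $O(\epsilon^2)$.

**(b) Scaling functions:** The distribution itself has been calculated in mean-field theory [1,6] and on the Bethe lattice [7]. In finite dimensions it has been fitted to simulations by a polynomial times an exponential [6,8]. For a single elastic interface, Le Doussal and Wiese obtained it to one loop [9]. We know of no such calculation at the critical point of the RFIM.

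**(c) Results:** We calculate the distribution through two loops. The nonlinear equation that generates all moments is borrowed from the interface problem [9,10]. What is new is its solution in the critical background of the RFIM, and the scaling functions that follow. The two-loop exponents are not new and serve as a check. As in [1], this is a perturbative renormalization group (RG) calculation, and we make no claim about nonperturbative effects.

This paper is organized as follows. Section II defines the model and section III collects the results. Section IV reduces the problem to a cubic field equation, section V expands it to two loops, and section VI recovers the distribution. Section VII discusses simulations. The appendices contain the integrals, checks, the integration over the field, and related problems.

## II. THE MODEL

Spins $s_i=\pm1$ on a hypercubic lattice have the energy
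$$
\mathcal H=-J\sum_{\langle ij\rangle}s_is_j-\sum_i(H+f_i)s_i ,
$$
with independent Gaussian fields $f_i$ of width $R$. The field $H$ is raised adiabatically from $-\infty$, and a spin flips when its local field changes sign. Distances from the critical point are $r=(R_c-R)/R$, $h=H-H_c$ and $m=M-M_c$, measured along the scaling axes.

Let $n(S)\,dS\,dH$ be the number of avalanches per unit volume that change the total magnetization by $S$. Then $\int S\,n\,dS=\chi=dM/dH$. We define the cutoff $S_m=\langle S^2\rangle/2\langle S\rangle$ and write
$$
n(S)=\frac{\chi}{S_m^2}\;p\!\left(\frac{S}{S_m};y\right),\qquad
y=-\frac{\partial\ln\chi}{\partial\ln|m|}\bigg|_r . \tag{1}
$$
The moments $\langle s^k\rangle=\int s^kp\,ds$ satisfy $\langle s\rangle=1$ and $\langle s^2\rangle=2$.

The variable $y$ is a function of $h/|r|^{\beta\delta}$ that can be read off the magnetization curve, so $p$ has no adjustable parameters. It vanishes at the peak of $dM/dH$ for $R>R_c$, and equals $\delta-1$ at $R=R_c$. Larger values describe $R<R_c$, away from the infinite avalanche. In mean-field theory
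$$
p_0(s)=\frac{e^{-s/4}}{2\sqrt\pi\,s^{3/2}}
$$
for every $y$.

## III. RESULTS

We use the fixed-point coupling $g=\epsilon/3+17\epsilon^2/81$ and write $L=\ln x$. One special function is needed:
$$
\Phi(x)=\frac{2\,\mathrm{Cl}_2(\vartheta)}{\sin\vartheta},\qquad x=4\sin^2\frac\vartheta2,\qquad c\equiv\Phi(1)=2.3439\ldots
$$
Here $\mathrm{Cl}_2$ is Clausen's function, and $\Phi$ is continued to the plane cut along $x\le0$.

### A. Results on the shape of the distribution

Our main result is that, order by order in $g$,
$$
p(s;y)=K^2\,\hat n(Ks),\qquad
\hat n(s)=\frac1{4\pi s}\int_{-\infty}^{\infty}dk\;e^{\,s[W(ik)-W(1)]/4},\qquad K=\tfrac12W''(1), \tag{2}
$$
where
$$
W(x)=x^2+gy\,(xL-x)+g^2\,[\omega(x)-\omega'(1)\,x]+O(g^3) \tag{3}
$$
and $\omega=\omega_0+y\,\omega_1+y^2\omega_2$. The three functions are
$$
\omega_0=\Big(\frac34+\frac c2\Big)x^2-\frac14\frac{d}{dx}\Big[x(1-x)^2(\Phi+L)\Big], \tag{4}
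$$
$$
\omega_1=\frac d{dx}\Big[\frac{x^2(x-4)\Phi}{4}+\frac{\mathcal N}{24(1-x)}+\frac{x^4L^2}{4(1-x)^2}+\frac{x^2L}{2(1-x)}-\frac58x^2L^2-\frac{17}8x^2L+\frac{xL}3\Big], \tag{5}
$$
$$
\omega_2=\tfrac14L^2-\tfrac12(1+x)L , \tag{6}
$$
with
$$
\mathcal N=9cx^3-\frac{2(1-4x)^2}{x}\Phi(1/x)+x^2(x-4)^2\Phi(x)+(2-12x+18x^2-13x^3)L^2 .
$$
All of them are analytic at $x=1$.

To first order the integral (2) is elementary:
$$
p(s;y)=p_0(s)\Big[1+\frac{\epsilon y}{24}\big(s-2\sqrt{\pi s}+2\big)+O(\epsilon^2)\Big]. \tag{7}
$$
Relative to mean-field theory there is a dip, deepest at $s=\pi$, and a heavier tail.

At $y=0$ the first correction is of second order, $p=p_0\,[1+\epsilon^2q(s)/9]$. The function $q$ has a series in $\sqrt s$ and $\ln s$ that converges for all $s>0$. With Euler's constant $\gamma_E$, it begins
$$
q=-\frac3{16}(\ln s+\gamma_E)+\frac{1-2c}8-\frac{\sqrt{\pi s}}8\Big(\ln\frac s4+\gamma_E+1\Big)+\frac s{32}(20-3\ln s-3\gamma_E)+\cdots \tag{8}
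$$
For large $s$, $q=s/16-\sqrt{\pi s}/48+O(\ln s)$.

### B. Results on moments and the cutoff

The simplest universal ratio is
$$
\frac{\langle S^3\rangle\langle S\rangle}{\langle S^2\rangle^2}=3+\frac{\epsilon y}6+\epsilon^2\Big[\frac1{18}+\frac{20c-33}{324}\,y+\frac{y^2}{18}\Big]+O(\epsilon^3). \tag{9}
$$
It equals $3+\epsilon^2/18$ at the peak of $dM/dH$, and $3+\epsilon/3+0.530\,\epsilon^2$ at $R=R_c$.

The cutoff is $S_m\propto\chi^{2+\epsilon^2/12}K(y)$, with the universal function
$$
K=1+\frac{\epsilon y}6+\epsilon^2\Big[\frac{15c-14}{324}\,y+\frac{y^2}{36}\Big]+O(\epsilon^3). \tag{10}
$$

### C. Results on the field-integrated distribution

Let $D_{\rm int}(S)=\int n\,dH$ for $R>R_c$, and let $\mu_k$ be its moments. Then
$$
\frac{\mu_2\mu_4}{\mu_3^2}=\frac{21}{10}\Big[1-\frac{89}{1080}\,\epsilon+0.021\,\epsilon^2+O(\epsilon^3)\Big]. \tag{11}
$$
The scaling function $S^{\tau+\sigma\beta\delta}D_{\rm int}$ has a bump. Its height, relative to the value at small $S$, is $1.30+0.29\,\epsilon+O(\epsilon^2)$.

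## IV. ANALYTICAL DESCRIPTION

### A. An avalanche in a frozen background

We take two ingredients from earlier work. The first [1] is that, to all orders in $\epsilon$, the coarse-grained magnetization at fixed field is distributed like the perturbative solution of
$$
-\nabla^2\phi+r_0\phi+\frac u6\phi^3=h+f(\mathbf x),\qquad \overline{f(\mathbf x)f(\mathbf x')}=\Delta\,\delta(\mathbf x-\mathbf x'), \tag{12}
$$
with $r_0\propto-r$. Its RG is that of the pure Ising model in $4-\epsilon$ dimensions [11].

The second is the cusp [3,4]. All that the history reveals about an unflipped spin is that its random field lies below the current threshold. A further advance $\psi(\mathbf x)\ge0$ of the magnetization therefore samples fresh thresholds. It adds an independent random force with covariance $2\kappa\psi(\mathbf x)\delta(\mathbf x-\mathbf x')$. The coupling $\kappa$ is irrelevant for the magnetization, with RG eigenvalue $-\theta=-1+O(\epsilon)$, but it sets the unit of avalanche size.

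We therefore need all orders in $\kappa/S$, and zeroth order in $\kappa$ otherwise. Since $\psi\propto\kappa$, this means that an avalanche sees the *frozen* stiffness
$$
V(\mathbf x)=r_0+\tfrac12u\,\phi(\mathbf x)^2 .
$$
Its own effect on $V$ is smaller by $\xi^{-\theta}$, where $\xi$ is the correlation length. A dependence of $\kappa$ on $\phi$, or higher cumulants of the added force, would contribute operators of higher dimension.

Now raise the field by a small step $dh$. With relaxational dynamics the velocity $v=\partial_t\phi\ge0$ starts at $v=dh$ and obeys the Itô equation
$$
\partial_tv=(\nabla^2-V)v+\sqrt{2\kappa v}\;\zeta ,
$$
where $\zeta$ is unit white noise in space and time. This is the Brownian force model [9,10] in a random potential.

For $\lambda\le0$, let $\tilde u(\mathbf x)\le0$ solve
$$
(-\nabla^2+V)\tilde u-\kappa\tilde u^2=\lambda . \tag{13}
$$
By Itô's formula, $\exp\big[\int\tilde u\,v\,d^dx+\lambda\int_0^tdt'\!\int v\,d^dx\big]$ has no drift. Equating its means at $t=0$ and $t=\infty$ shows that the total response $S_{\rm tot}$ has $\langle e^{\lambda S_{\rm tot}}\rangle=\exp(dh\int\tilde u\,d^dx)$. To first order in $dh$, after averaging over the background,
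$$
Z(\lambda)\equiv\int dS\,n(S)\,(e^{\lambda S}-1)=\overline{\tilde u}. \tag{14}
$$

### B. A change of variables

Equation (13) has multiplicative disorder. Substituting $b=V-2\kappa\tilde u$ makes the disorder additive:
$$
-\nabla^2b+\tfrac12b^2=N-2\kappa\lambda,\qquad N=-\nabla^2V+\tfrac12V^2 . \tag{15}
$$
Put $A=\overline V$, $B=\overline b$, $\delta b=b-B$, and $:\!X\!:\;=X-\overline X$. The fluctuating part of (15) is
$$
(-\nabla^2+B)\,\delta b+\tfrac12:\!\delta b^2\!:\;=\;:\!N\!: . \tag{16}
$$
It determines $W(B)\equiv\overline{b^2}$. The mean of (15) then gives the generating function in parametric form:
$$
Z=\frac{A-B}{2\kappa},\qquad\lambda=\frac{W(A)-W(B)}{4\kappa}. \tag{17}
$$
In particular $W'(A)=2/\chi$.

The source $N$ is nearly white, which is what makes two loops tractable. Write $\phi=m+\delta\phi$ and $w=um$, and use (12) to eliminate $w(-\nabla^2+A)\delta\phi$. The terms $w^2:\!\delta\phi^2\!:$ cancel, leaving
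$$
:\!N\!:\;=wf+\frac u2(-\nabla^2+A):\!\delta\phi^2\!:+\,uw\,\overline{\delta\phi^2}\,\delta\phi+\cdots \tag{18}
$$
The omitted terms are a Wick-ordered cube and a quartic in $\delta\phi$. They first enter $W$ at three loops.

## V. PERTURBATIVE EXPANSION

### A. Loop corrections

Each factor of $\Delta$ counts one loop. Let $P=1/(k^2+B)$, $Q=1/(k^2+A)$ and $D=A-B$. The background is $\delta\phi=\phi_1-\frac w2Q:\!\phi_1^2\!:+\cdots$, with $\phi_1=Qf$. Inserting this in (18) and contracting the cubic terms once gives $:\!N\!:\;=N_1+N_2$, where
$$
N_1(k)=wf(k)\Big[1+u\Delta\,Q(k)\!\int_qQ(q)^2-u\Delta\!\int_qQ(q)^2Q(k-q)\Big],\qquad N_2=\frac u2(-\nabla^2+A):\!\phi_1^2\!: .
$$

Iterating (16) gives
$$
b_1=PN_1,\qquad b_2=P\big(N_2-\tfrac12:\!b_1^2\!:\big),\qquad b_3=-P(b_1b_2).
$$
For $k_1+k_2+k_3=0$, the kernel of $b_2$ acting on $f(k_1)f(k_2)$ is $\frac12P_3T$, with
$$
T=u(k_3^2+A)Q_1Q_2-w^2P_1P_2 .
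$$

Denote the two-loop integral of $X_1(k_1)X_2(k_2)X_3(k_3)$ by $I[X_1,X_2,X_3]$. From $W=B^2+\overline{b_1^2}+\overline{b_2^2}+2\overline{b_1b_3}$ we get
$$
W=B^2+w^2\Delta\!\int\! P^2+2uw^2\Delta^2\Big(\int\! Q^2\!\int\! P^2Q-I[P^2,Q^2,Q]\Big)+\Delta^2\!\iint\!\Big(\tfrac12P_3^2T^2-2w^2P_1^2P_2P_3T\Big).
$$

We use dimensional regularization with $e=\epsilon/2$. We absorb the factor $\Gamma(1+e)/(4\pi)^{d/2}$ of each loop into the bare coupling $g_0\propto u\Delta$. The one-loop integrals $J_n=\int P^n$ are then
$$
J_2=-\frac{B^{1-e}}{e(1-e)},\qquad J_3=\frac{B^{-e}}{2e},\qquad J_4=\frac{B^{-1-e}}6 .
$$

With $(k^2+A)P=1+DP$ and $\partial_BP=-P^2$, the two-loop terms collect into a total derivative. Up to a constant, and with $Y=um^2$,
$$
W=B^2+g_0YJ_2(B)+g_0^2\,\partial_B\big(F_0+YF_1+Y^2F_2\big), \tag{19}
$$
where
$$
\begin{aligned}
F_0&=-\tfrac12D^2I[P,Q^2,Q^2],\\
F_1&=D\,I[P,PQ,PQ]+2I[P,Q^2,Q]+D^2\Big(\int PQ^2\Big)^2,\\
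F_2&=-\tfrac12I[P,P^2,P^2].
\end{aligned}
$$

### B. Renormalization

We choose units in which $\chi=1$ and set $x=B-A+1$. Then $\lambda=0$ corresponds to $x=1$, and $W'(1)=2$. This condition fixes the linear term of $W$, and the constant term drops out of (17). Below, $\simeq$ means equality up to such terms, that is, up to quadratic polynomials in the $F_j$.

At one loop,
$$
\chi^{-1}=A-g_0YJ_3(A),\qquad A=r_0+\tfrac12Y+\tfrac12g_0J_2(A).
$$
Differentiating with respect to $\ln m$ gives $y=Y(1-3g_0J_3+3g_0YJ_4)$. The coupling renormalizes as in the Ising model, $g_0=g(1+3g/\epsilon)$, and $g$ flows to the value quoted in section III. Hence
$$
g_0Y=gy\Big(1+\frac{3g}e-\frac{gy}2\Big),\qquad B=x+\frac{gy}{2e}.
$$

We insert these in the one-loop term and replace the finite product $ge$ by its fixed-point value $3g^2/2$:
$$
g_0YJ_2(B)\simeq gy\,xL+g^2y\,\partial_x\Big[\Big(\frac3{2e}+\frac{27}8\Big)x^2L-\frac98x^2L^2\Big]+g^2y^2\Big[\frac L{2e}-\frac{L^2}4-\frac{xL}2\Big]. \tag{20}
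$$

In the two-loop terms we may put $A=1$ and $B=x$. Appendix A gives
$$
D\,I[P,PQ,PQ]\simeq-\Big(\frac1{2e}+\frac94\Big)x^2L+\frac{xL}3+\frac{\mathcal N}{24D}, \tag{21}
$$
$$
2I[P,Q^2,Q]\simeq-\Big(\frac1{2e}+\frac74\Big)x^2L+\frac{x^2L^2}4+\frac{x^2(x-4)\Phi}4, \tag{22}
$$
$$
D^2\Big(\int PQ^2\Big)^2\simeq-\Big(\frac1{2e}+\frac32\Big)x^2L+\frac{x^2L^2}4+\frac{x^2L}{2D}+\frac{x^4L^2}{4D^2}, \tag{23}
$$
$$
\partial_xF_2\simeq-\frac L{2e}-\frac L2+\frac{L^2}2, \tag{24}
$$
$$
I[P,Q^2,Q^2]=\frac x2(\Phi+L)-\Big(\frac1{4e}+\text{finite constant}\Big)x+\text{constant}. \tag{25}
$$

The poles of (21)–(24) cancel those of (20). The finite parts add up to $\omega_1$ and $\omega_2$ of eqs. (5) and (6).

### C. The cutoff and the exponents

One pole remains. Through $F_0$, eq. (25) contributes $3g_0^2x^2/4\epsilon$ to $W$, independently of $y$. By (17), a change in the coefficient of $x^2$ is at this order a rescaling of $\kappa$. Restoring units, the renormalized coupling is
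$$
\kappa_R=\kappa\Big[1+\frac{3g_0^2\chi^{\epsilon}}{4\epsilon}+\cdots\Big],\qquad\text{so that}\qquad\frac{d\ln\kappa_R}{d\ln\chi}=\frac34g^2 .
$$
We fix its finite part by requiring $\omega_0''(1)=0$. This gives eq. (4) and completes the derivation of eq. (3).

Expanding (17) to second order in $Z$ gives $S_m=\kappa_R\chi^2K$. Thus $S_m\propto\chi^{2+\epsilon^2/12}K(y)$. With $\chi\sim\xi^{2-\eta}$ and $\eta=\epsilon^2/54$, the fractal dimension of the avalanches is
$$
\frac1{\sigma\nu}=4+\frac{7\epsilon^2}{54}+O(\epsilon^3).
$$
This agrees with $d-\beta/\nu-\theta$ for the eigenvalue $\theta=1-\epsilon/2-5\epsilon^2/36$ of [4]. The first-order relation $1/\sigma\nu=z+2-\eta$ of [1] would give $4+\epsilon^2/54$, so it does not extend to second order.

## VI. ε-EXPANSION FOR THE SIZE DISTRIBUTION

By (14), $S\,n(S)$ is the inverse Laplace transform of $Z'(\lambda)$:
$$
S\,n(S)=\int\frac{dZ}{2\pi i}\;e^{-S\lambda(Z)} .
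$$
We substitute (17) and measure sizes in units of $\kappa_R\chi^2$. Since $W$ is analytic for $\mathrm{Re}\,x>0$, at each order we may move the contour to $x=ik+0$. This gives eq. (2).

Write $\tilde W=W(x)-W(1)-(x^2-1)$. Through second order,
$$
\hat n(s)=p_0(s)\Big[1+\frac s4\{\tilde W\}+\frac{s^2}{32}\{\tilde W^2\}\Big], \tag{26}
$$
where the braces denote the normalized average with weight $e^{sx^2/4}$ along a vertical line. Hankel's formula gives
$$
\{x^a\}=\frac{\sqrt\pi\,(s/4)^{-a/2}}{\Gamma\big(\frac{1-a}2\big)}, \tag{27}
$$
and logarithms follow by differentiating in $a$.

**First order.** We have $\{x\}=0$ and $\{xL\}=-\sqrt{\pi/s}$. Therefore
$$
\hat n=p_0\Big[1+\frac{gy}4\big(s-\sqrt{\pi s}\big)\Big].
$$
Rescaling by $K=1+gy/2$ yields eq. (7).

**Second order.** The contour may also be moved to $\mathrm{Re}\,x>4$. There $\tilde W$ has a convergent expansion in $1/x$ and $L$, obtained from eq. (A2). Applying (27) term by term gives a convergent series for $p$, for any $y$. At $y=0$,
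$$
\frac{\tilde W}{g^2}=-\frac34x^2L+\frac{1+c}2x^2-\frac x2(L^2-L+\text{const})+\frac34L+\frac52+O(L/x),
$$
which gives eq. (8). Its first term exponentiates to $\tau=3/2+\epsilon^2/48$. This is found here directly, and it confirms the scaling relation $\tau=2-\sigma\nu(2-\eta)$.

The large-$s$ behavior comes from small $x$, where $\tilde W/g^2=\frac14+\frac1{12}xL+O(x)$.

**Moments.** With $t=x-1$, and omitting linear terms,
$$
\begin{aligned}
\omega_0&=-\tfrac16t^3+\big(\tfrac{55}{216}-\tfrac{5c}{54}\big)t^4+\cdots,\\
\omega_1&=\big(\tfrac{5c}{12}-\tfrac43\big)t^2+\big(\tfrac{67}{108}-\tfrac{5c}{27}\big)t^3+\big(\tfrac{175c}{972}-\tfrac{122}{243}\big)t^4+\cdots,\\
\omega_2&=\tfrac14t^2-\tfrac13t^3+\tfrac5{16}t^4+\cdots .
\end{aligned} \tag{28}
$$
The $t^2$ terms give eq. (10).

Let $W_j$ be the coefficient of $t^j$ in $W$. Inverting (17) gives
$$
\langle s^3\rangle=12-\frac{12W_3}{K^2},\qquad\langle s^4\rangle=120-\frac{240W_3}{K^2}+\frac{96W_4}{K^3}.
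$$
Therefore
$$
\begin{aligned}
\langle s^3\rangle&=12+2gy+g^2\Big[2+\frac{20c-67}9\,y+2y^2\Big],\\
\langle s^4\rangle&=120+48gy+g^2\Big[\frac{580-80c}9+\frac{4(1250c-3991)}{81}\,y+58y^2\Big].
\end{aligned} \tag{29}
$$
Equation (9) is $\langle s^3\rangle/4$.

## VII. COMPARISON WITH NUMERICAL SIMULATIONS

We report no new simulations. The published integrated scaling functions have a bump that is much higher in three dimensions than in mean-field theory [6,8]. Our first-order correction has this sign. At the same order the distribution at fixed field has no bump, so the bump is produced by the integration over the field.

A sharper test would be to plot the ratio (9) against the measured $y$, which requires neither exponents nor metric factors. In six dimensions $g$ is replaced by the running coupling $2/(3\ln\chi)$, and the ratio should approach $3+y/(3\ln\chi)$.

Two cautions apply. First, we expand at fixed $s$ and $y$, so the far tail, where $\epsilon ys$ or $\epsilon^2s$ is of order one, is not controlled. Second, nonperturbative RG calculations indicate that the fixed point used here gives way to another below $d\approx5.1$ [12]. Our series should therefore be tested in five and six dimensions, and not extrapolated to three.

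## APPENDIX A: SOME DETAILS OF THE TWO-LOOP INTEGRALS

The integrals are of a standard type [13], and we reduce them to two dimensions. Let $I^{(d)}(a_1,a_2,a_3)$ have three propagators with squared masses $a_i$. Let $T_i$ be the corresponding one-loop integrals in $d$ dimensions, and let $\Lambda=\sum_ia_i^2-2\sum_{i<j}a_ia_j$.

Raising $d$ by two inserts the Gram determinant $k_1^2k_2^2-(k_1\cdot k_2)^2$, times $4/d(d-1)$. Expressing this determinant through inverse propagators gives
$$
d(d-1)\,I^{(d+2)}=-\Lambda I^{(d)}+\sum_i(a_i-a_j-a_k)\,T_jT_k ,
$$
where $j,k$ are the other two indices. Applying this twice,
$$
I^{(6-\epsilon)}=\frac{\Lambda^2I^{(2)}}{24}+\frac1{e^2}\sum_i(a_i-a_j-a_k)(a_ja_k)^{-e}(\alpha_2a_ja_k-\alpha_1\Lambda)+O(e), \tag{A1}
$$
with
$$
\alpha_1^{-1}=2(1-e)(1-2e)(4-2e)(3-2e),\qquad\alpha_2^{-1}=(1-e)^2(4-2e)(3-2e).
$$

The finite integral $I^{(2)}(x,1,1)$ is $\Phi(x)$. By scaling, $I^{(2)}(x,x,1)=\Phi(1/x)/x$ and $I^{(2)}(x,x,x)=c/x$. The function $\Phi$ satisfies
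$$
x(x-4)\Phi'=(2-x)\Phi+2L ,
$$
which generates its Taylor series at $x=1$ and hence eq. (28). Its expansions for $|x|<4$ and $|x|>4$ are
$$
\Phi=\sum_{n\ge0}\frac{n!^2\,x^n}{(2n+1)!}\Big[2\!\!\sum_{j=n+1}^{2n+1}\!\frac1j-L\Big],\qquad
x\Phi=\sum_{n\ge0}\partial_z^2\Big[\frac{\Gamma(1+2z)}{\Gamma(1+z)^2}\,x^{-z}\Big]_{z=n}. \tag{A2}
$$
The Schwinger representation also gives
$$
(\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1)\,I^{(d)}=I^{(d-2)},\qquad\partial_i=\partial/\partial a_i . \tag{A3}
$$

**Equation (21).** Since $PQ=(P-Q)/D$, the left side equals $[I(x,x,x)-2I(x,x,1)+I(x,1,1)]/D$. The first term of (A1) gives the terms of $\mathcal N$ containing $c$ and $\Phi$. The second gives $(c_0+c_1x^{-e}+c_2x^{-2e})/e^2D$, where
$$
\begin{aligned}
c_0&=\alpha_2(x-2)-\alpha_1(x^3-6x^2+8x),\\
c_1&=\alpha_2(4x-2x^2)+\alpha_1(2x^3-8x^2+16x-4),\\
c_2&=\alpha_2(x^3-2x^2)-\alpha_1(9x^3-16x^2+12x-2).
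\end{aligned}
$$
The sum $c_0+c_1+c_2$ is divisible by $D^2$ and contributes only a quadratic polynomial. The logarithms have the coefficients
$$
\frac{2c_2+c_1}D=\Big(\frac12+\frac{9e}4\Big)x^2-\frac{ex}3,\qquad 2c_2+\frac{c_1}2=\frac{2-12x+18x^2-13x^3}{24},
$$
multiplying $-L/e$ and $L^2/D$ respectively. This gives (21).

**Equation (22).** By homogeneity, $2I[P,Q^2,Q]=(x\partial_x-3+2e)\,I(x,1,1)$. We use (A1) together with
$$
(x\partial_x-3)\big[x^2(x-4)^2\Phi\big]=x^2(x-4)(6\Phi+2L).
$$
The $x^2$ term omitted in (22) has the coefficient $1/4e^2+7/8e+O(1)$.

**Equation (23).** Square
$$
D\int PQ^2=\frac{x^{2-e}-1+(2-e)D}{D\,e(1-e)(2-e)} .
$$

**Equation (24).** By (A3), $F_2=-\frac16I^{(4-\epsilon)}(x,x,x)$. Hence
$$
\partial_xF_2=\frac{x^{-2e}(e^{-2}-c)}{4(1-e)} .
$$

**Equation (25).** By (A3), $I[P,Q^2,Q^2]=I^{(4-\epsilon)}(x,1,1)+2\partial_xI[P,Q^2,Q]$. Here, up to a constant,
$$
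I^{(4-\epsilon)}(x,1,1)=-\frac{x(x-4)\Phi}2+\Big(\frac1e+3\Big)xL-\frac{xL^2}2-\Big(\frac1{2e^2}+\frac3{2e}+O(1)\Big)x .
$$
Adding the derivative of (22), including its omitted $x^2$ term, gives (25).

## APPENDIX B: CHECKS

Besides the cancellation of poles and the agreement with [4], there are two further checks.

**Equal masses.** We may expand $F_1$ in powers of $D$ before integrating. With $(n_1n_2n_3)=I[Q^{n_1},Q^{n_2},Q^{n_3}]$, the coefficient of $D^3$ is
$$
4(421)+(331)+3(322)+2J_3J_4 .
$$
Homogeneity and (A3) give
$$
(322)=\frac1{12},\qquad(331)=\frac{c-1}{12},\qquad(421)=\frac1{12e}+\frac5{72}-\frac c{18}.
$$
The sum is $1/2e+4/9-5c/36$. Equation (20) removes the pole, and the remainder reproduces the $t^2$ term of $\omega_1$ in (28). The $t^3$ and $t^4$ terms are reproduced in the same way.

**Small avalanches.** These probe the background at short distances. The short-distance expansion [14] then requires the terms of order $x$ in $W$, at large $x$, to have the leading-logarithmic form
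$$
C_0\,x+C_1\,r_0\,x^{1+g/2}+C_2\,(Y-2r_0)\,x^{1+g}.
$$
Here $r_0=1-y/2$, and $Y-2r_0$ is the singular part of $u\overline{\phi^2}$ at leading order. The one-loop term $gy\,xL$ fixes $C_1=4$ and $C_2=2$. This predicts the two-loop term $g^2(3y/4-1/2)\,xL^2$, which is what eqs. (4)–(6) give.

## APPENDIX C: INTEGRATION OVER THE FIELD

Since $dH=dm/\chi$, eq. (1) gives
$$
D_{\rm int}=\int dm\;S_m^{-2}\,p(S/S_m;y),\qquad\mu_k=\int dm\;S_m^{k-1}\langle s^k\rangle .
$$
We need the known two-loop equation of state of the Ising model [15], which applies here by [1]. For $R>R_c$ put $a=1+m^2$, in suitable units of $m$ and $\chi$, and let $\ell=\ln a$ and $z=1/a$. Its derivative takes the form
$$
\ln\chi^{-1}=\ell+g\big(\tfrac32-z\big)\ell+g^2\Big[z(1-z)\big(1+\tfrac12\ell^2\big)+\big(z^2-\tfrac z2-\tfrac34\big)\ell\Big].
$$
It follows that $y=2(1-z)\big[1+g(\tfrac32-z+z\ell)\big]$.

**Moments.** At zeroth order the integrand of $\mu_k$ is $a^{-n}$ with $n=2k-2$, and
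$$
\int dm\;a^{-n}=\frac{\sqrt\pi\,\Gamma(n-\frac12)}{\Gamma(n)} .
$$
This gives the ratio $21/10$. Powers of $z$ shift $n$, and powers of $\ell$ are derivatives with respect to $-n$. Inserting (10) and (29), we find for $\ln(\mu_k/\mu_k^{\rm MF})$, up to terms linear in $k$ that cancel in the ratio:

| $k$ | coefficient of $g$ | coefficient of $g^2$ |
|---|---|---|
| 2 | −0.5794 | 0.937 |
| 3 | −0.2157 | 0.254 |
| 4 | −0.0993 | 0.200 |

The first-order terms combine exactly to $-89g/360$. The total gives eq. (11).

**The bump.** Let $X=\frac12\sqrt{S/S_m(m=0)}$, which is a power of $S^\sigma|r|$. We change the integration variable from $m$ to $v$, defined by $\rho\equiv X/\chi=X+v^2$, and integrate the $O(g)$ part of the Jacobian by parts. To first order this gives $D_{\rm int}\propto S^{-9/4+\epsilon/8}\,\mathcal D(X)$, with
$$
\mathcal D=\int_0^\infty dv\;e^{-\rho^2}\Big\{\rho+gv^2\rho\,(2\rho-\sqrt\pi)+\frac g2(1-2\rho^2)\Big[3v^2\ln\rho+X\ln\frac\rho X\Big]\Big\}.
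$$
At the origin $\mathcal D=0.306-0.277g$. At the mean-field maximum, $X=0.39$, we have $\mathcal D=0.398-0.095g$. The shift of the maximum does not affect its height at this order. The ratio of the two values is $1.30+0.29\,\epsilon$.

## APPENDIX D: RELATED PROBLEMS

**Elastic interfaces.** There the cusp is relevant, and an avalanche renormalizes its own environment. The one-loop correction lowers the ratio (9) below 3 and produces a shoulder [9,16]. In the RFIM an avalanche instead explores a frozen landscape of soft and stiff regions. Averaging over that landscape broadens the distribution.

**The infinite avalanche line.** Near the mean-field spinodal the cubic term of (12) may be dropped in favor of $\frac w2\phi^2$. Then $:\!N\!:\;=wf$ exactly, and (15) is the field equation for the magnetization at a shifted field. To all orders in perturbation theory,
$$
Z(\lambda)=\frac w{2\kappa}\Big[M(H)-M\Big(H-\frac{2\kappa\lambda}w\Big)\Big].
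$$
On the metastable branch the magnetization curve therefore determines the whole avalanche distribution, up to the unit of size.
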